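\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Graph}{\operatorname{Graph}}

\begin{document}

\title[Singular dynamics of twist maps in any dimension]{Singular dynamics for discrete weak K.A.M. solutions of twist maps in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an exact twist map of $\T\times\R$, Du and Su proved that the optimal forward map $\Sigma_+$ of a discrete weak K.A.M. solution is single-valued and Lipschitz, propagates singularities, and has rotation number $\alpha'(c)$. We determine what remains true on $\T^d\times\R^d$.

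At a given cohomology class, $\Sigma_+$ is single-valued and Lipschitz for all potentials if and only if the generating function satisfies a convexity condition of Loeper type, which is automatic for $d=1$. For $d\ge2$, this condition holds at all classes if and only if the generating function is that of a standard map, up to a change of coordinates in each of its two variables. The statement on rotation numbers fails, for some potential and some class, for every generating function in dimension $d\geq2$. For standard maps it holds for all potentials exactly when $2c\in\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Aubry and Mather for twist maps of the annulus rests on the order of the real line. Its variational part survives in higher dimensions \cite{Mat91,GT11}, where no order is available. We ask the same question about the singular dynamics introduced by Du and Su \cite{DS24}: which of its properties are variational, and which belong to dimension one?

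Let $S:\R^d\times\R^d\to\R$ be the $C^2$ generating function of a lift $F$ of an exact twist map of $\T^d\times\R^d$; the standing hypotheses are listed in Section~\ref{sec:hyp}. For a cohomology class $c\in\R^d$, put $S_c(x,y)=S(x,y)+c\cdot(x-y)$. The discrete Lax--Oleinik operators act on bounded periodic functions by
\[
T^-[v](y)=\inf_{x}\{v(x)+S_c(x,y)\},\qquad T^+[u](x)=\sup_y\{u(y)-S_c(x,y)\}.
\]
A \emph{potential} is a periodic $C^2$ function $V$, and $S+V$ denotes the generating function $S(x,y)+V(x)$. A \emph{discrete weak K.A.M. solution} of $S+V$ at class $c$ is a continuous periodic function $u$ such that $T^-[u+V]-u$ is constant. This constant is $-\alpha_V(c)$, where $\alpha_V$ is Mather's $\alpha$-function. We write $\Sing(u)$ for the set where $u$ is not differentiable. The \emph{optimal forward map} is the multi-valued map
\[
\Sigma_+[u](x)=\mathop{\arg\max}_{y\in\R^d}\{u(y)-S_c(x,y)\};
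\]
this formula is unchanged if $S$ is replaced by $S+V$.

For $d=1$, \cite[Theorem 1.1]{DS24} asserts that $\Sigma_+[u]$ is single-valued for every discrete weak K.A.M. solution $u$, and that
\begin{itemize}
\item[(i)] it commutes with integer translations;
\item[(ii)] it is non-decreasing and Lipschitz;
\item[(iii)] it maps $\Sing(u)$ into itself;
\item[(iv)] all its orbits have rotation number $\alpha_V'(c)$.
\end{itemize}
This holds for every twist map, so it holds for all $V$ and all $c$ once $S$ is given. We examine it in that form. Some freedom in $V$ is needed for a meaningful converse, since the solutions of an integrable map are constant.

Properties (i) and (iii) hold in any dimension for the multi-valued map (Lemma~\ref{lem:prop}). The real questions are whether $\Sigma_+[u]$ is a Lipschitz map, and whether (iv) holds. Define the cost on the torus and its \emph{cells} by
\[
s_c(x,y)=\min_{k\in\Z^d}S_c(x,y+k),\qquad
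\cell_c(y;y',a)=\big\{x\mid S_c(x,y)\le\min\{s_c(x,y),\,s_c(x,y')+a\}\big\},
\]
and consider the condition
\begin{equation}\tag{L$_c$}\label{L}
\text{$\partial_2S\big(\cell_c(y;y',a),\,y\big)$ is convex for all $y,y'\in\R^d$ and $a\in\R$.}
\end{equation}
This is Loeper's condition from optimal transport \cite{Loe09}, written for $s_c$. Our first result is the following.

\begin{theorem}\label{thm:A}
Let $d\ge1$, let $S$ be a generating function and let $c\in\R^d$. The following are equivalent:
\begin{itemize}
\item[(a)] for every trigonometric polynomial $V$ and every discrete weak K.A.M. solution $u$ of $S+V$ at class $c$, the map $\Sigma_+[u]$ has a continuous selection;
\item[(b)] for every periodic semiconcave function $v$, the map $\Sigma_+[T^-[v]]$ is single-valued and Lipschitz;
\item[(c)] condition \eqref{L} holds.
\end{itemize}
In that case, for every potential $V$ and every discrete weak K.A.M. solution $u$ of $S+V$ at class $c$, $\Sigma_+[u]$ is a Lipschitz map which satisfies {\rm(i)} and {\rm(iii)}.
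\end{theorem}

When $d=1$ the functions $S(\cdot,y)-S(\cdot,y')$ are monotone, the cells are intervals, and \eqref{L} always holds. So Theorem~\ref{thm:A} contains the single-valuedness and Lipschitz statements of \cite{DS24}. It also extends the discrete versions of Bernard's regularization theorem and of Arnaud's observation given in \cite[Theorems 1.4 and 1.5]{DS24}.

\begin{corollary}\label{cor}
Assume \eqref{L}, and let $u=T^-[v]$ with $v$ periodic and semiconcave. Then $y=\Sigma_+[u](x)$ if and only if $\partial_2S_c(x,y)\in\nabla^+u(y)$. Moreover $T^+[u]$ is $C^{1,1}$, and
\[
F\big(\Graph(c+\nabla T^+[u])\big)=\Graph(c+\nabla^+u).
\]
\end{corollary}

We next find all the generating functions for which \eqref{L} holds at every class. Say that $S$ is \emph{of standard type} if
\begin{equation}\label{eq:std}
S(x,y)=\tfrac12M\big(\psi(y)-\phi(x)\big)\cdot\big(\psi(y)-\phi(x)\big)+W_1(x)+W_2(y),
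\end{equation}
where $M$ is symmetric and positive definite, $W_1,W_2$ are potentials, and $\phi,\psi$ are $C^2$ diffeomorphisms of $\R^d$ commuting with integer translations.

\begin{theorem}\label{thm:B}
Let $d\ge2$ and let $S$ be a generating function. The equivalent properties of Theorem~\ref{thm:A} hold for every $c\in\R^d$ if and only if $S$ is of standard type.
\end{theorem}

The standard maps of any dimension, that is, the vector-valued Frenkel--Kontorova models, are of standard type. On the other hand, \eqref{eq:std} forces $\partial_{12}S$ to be periodic in $x$ and in $y$ separately. Hence $\frac12|y-x|^2+h(y-x)$ is not of standard type for any nonzero compactly supported $h$, however small.

We turn to property (iv). An \emph{orbit} is a sequence $(x_n)_{n\ge0}$ with $x_{n+1}\in\Sigma_+[u](x_n)$. Its \emph{rotation vector} is $\lim x_n/n$, if this limit exists.

\begin{theorem}\label{thm:C}
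Let $d\ge2$ and let $S$ be any generating function. There exist a class $c$, a trigonometric polynomial $V$, a discrete weak K.A.M. solution $u$ of $S+V$ at class $c$, nonempty open sets $U_1,U_2$ and vectors $\rho_1\ne\rho_2$ with the following property. Every orbit with $x_0\in U_j$ has rotation vector $\rho_j$ and satisfies $x_n\in\Sing(u)$ for all $n\ge1$.
\end{theorem}

So, whatever $S$ is, property (iv) holds for all $V$ and $c$ only if $d=1$. For standard maps we can say exactly at which classes it survives.

\begin{theorem}\label{thm:D}
Let $d\ge2$ and $S(x,y)=\frac12|y-x|^2$.
\begin{itemize}
\item[(1)] Suppose $2c\in\Z^d$. For every potential $V$ and every discrete weak K.A.M. solution of $S+V$ at class $c$, all orbits satisfy $x_{n+2}-x_n\to2c$. The function $\alpha_V$ is differentiable at $c$, and all orbits have rotation vector $\nabla\alpha_V(c)=c$.
\item[(2)] Suppose $2c\notin\Z^d$. There exist a $C^\infty$ potential $V$ and a discrete weak K.A.M. solution $u$ of $S+V$ at class $c$ such that $\alpha_V$ is differentiable at $c$, $\Sing(u)\ne\emptyset$, and all orbits in $\Sing(u)$ have a common rotation vector different from $\nabla\alpha_V(c)$.
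\end{itemize}
\end{theorem}

For $d=1$, the $C^1$ regularity of $T^+[u]$ appears in \cite{Zav23}, full pseudo-graphs are studied in \cite{AZ22}, and generalized characteristics and their rotation numbers in \cite{Zha20}. For Tonelli Hamiltonians in any dimension, the optimal forward map is a Lipschitz map propagating singularities provided that the time step is small \cite{CC17,CCF21}; see also \cite{Ber07,Arn11} and the survey \cite{CH26}. No smallness is assumed here. For the quadratic cost, item (b) of Theorem~\ref{thm:A} amounts to the known $C^{1,1}$ regularity of convex envelopes, see \cite{KK01}.

Condition \eqref{L} is a synthetic form of the Ma--Trudinger--Wang condition \cite{MTW05,Loe09,KM10}. On Riemannian manifolds, its relation with the convexity of injectivity domains is the subject of \cite{FRV11} and \cite{OAI26}; the latter also proves $C^{1,1}$ bounds at intermediate times. Our proof that (a) implies (c) follows Loeper's scheme of approximating a potential with two supports by regular ones. What has to be added is that the approximations can be taken among discrete weak K.A.M. solutions. Lemma~\ref{lem:global} is a variant of a theorem of Loeper and Trudinger \cite{LT20}, and we give a proof. We have not found Theorems~\ref{thm:B}--\ref{thm:D} in the literature. Note that the potentials in our counterexamples are not claimed to be small.

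\subsection{Notations and Hypotheses}\label{sec:hyp}
Periodic means $\Z^d$-periodic, and covectors are identified with vectors. Semiconcave functions have a linear modulus, and $\nabla^+$ is the superdifferential. For a continuous periodic $v$ we put
\[
\Sigma_-[v](y)=\mathop{\arg\min}_x\{v(x)+S_c(x,y)\}.
\]
We also write
\[
p_x(y)=-\partial_1S(x,y),\qquad q_y(x)=\partial_2S(x,y),\qquad \cell_c(y)=\{x\mid S_c(x,y)=s_c(x,y)\}.
\]
Thus $\cell_c(y)=\cell_c(y;y,0)$. A \emph{generating function} is a $C^2$ function $S$ satisfying the two hypotheses below.

\begin{hypothesis}\label{H1}
$S(x+k,y+k)=S(x,y)$ for all $k\in\Z^d$, and $S(x,y)/|y-x|\to+\infty$ as $|y-x|\to\infty$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
All the maps $p_x$ and $q_y$ are $C^1$ diffeomorphisms of $\R^d$.
\end{hypothesis}

The twist map is given by $F(x,p_x(y))=(y,q_y(x))$. Both hypotheses hold if $S$ is diagonal-periodic and $\partial_{12}S$ is uniformly negative definite \cite{MMS89}. For $d=1$ this is the class of \cite{DS24}.

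\subsection{Plan for this paper}
Section~\ref{sec:prelim} collects the properties of $T^\pm$ and proves a density result for discrete weak K.A.M. solutions. Theorem~\ref{thm:A} and Corollary~\ref{cor} are proved in Section~\ref{sec:A}, Theorem~\ref{thm:B} in Section~\ref{sec:B}, and Theorems~\ref{thm:C}--\ref{thm:D} in Section~\ref{sec:CD}. Appendix~\ref{app:facts} states the classical results that we quote. Appendix~\ref{app:lattice} contains a lemma on maps of the lattice.

\section{Discrete weak K.A.M. theory on the $d$-dimensional torus}\label{sec:prelim}

\subsection{The optimal maps}
Fix $c$. By Hypothesis~\ref{H1} there is $R$, locally uniform in $c$, such that $x\in\cell_c(y)$ implies $|y-x|\le R$. If $y\in\Sigma_+[u](x)$ or $x\in\Sigma_-[v](y)$, then $x\in\cell_c(y)$ by periodicity. The operators $T^\pm$ are unchanged if $S_c$ is replaced by $s_c$. Hence $s_c$ and all the functions $T^-[v]$ are Lipschitz and semiconcave, with constants depending only on $S$ and $c$.

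\begin{lemma}\label{lem:basic}
Let $u,u_n,v$ be continuous and periodic.
\begin{itemize}
\item[(a)] If $u_n\to u$ uniformly, $(x_n,y_n)\to(x,y)$ and $y_n\in\Sigma_+[u_n](x_n)$, then $y\in\Sigma_+[u](x)$.
\item[(b)] If $y\in\Sigma_+[u](x)$, then $\partial_2S_c(x,y)\in\nabla^+u(y)$. If moreover $T^+[u]$ is differentiable at $x$, then $\nabla T^+[u](x)=-\partial_1S_c(x,y)$.
\item[(c)] Let $u=T^-[v]$. Then $T^+[u]\le v$, and $x\in\Sigma_-[v](y)$ if and only if $y\in\Sigma_+[u](x)$ and $T^+[u](x)=v(x)$. Moreover $\nabla^+u(y)=\conv\partial_2S_c(\Sigma_-[v](y),y)$.
\item[(d)] If $w=\max_j\{b_j-s_c(\cdot,z_j)\}$ is a finite maximum, then $T^+[T^-[w]]=w$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (a), (b) and the first part of (c) follow from the definitions. The formula in (c) is Proposition~\ref{prop:marginal}. In (d), $u=T^-[w]$ satisfies $u(z_j)\ge b_j$. So $T^+[u]\ge w$, and (c) gives the opposite inequality.
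\end{proof}

\begin{lemma}\label{lem:prop}
Let $u=T^-[v]$ with $v$ continuous and periodic.
\begin{itemize}
\item[(a)] If $y\in\Sigma_+[u](x)$ and $y\notin\Sing(u)$, then $x\in\Sigma_-[v](y)$.
\item[(b)] If $v$ is semiconcave and $x\in\Sigma_-[v](y)$, then $v$ is differentiable at $x$, and $\nabla v(x)=-\partial_1S_c(x,y)$.
\end{itemize}
Consequently, every discrete weak K.A.M. solution $u$ of $S+V$ satisfies $\Sigma_+[u](\Sing(u))\subset\Sing(u)$.
\end{lemma}

\begin{proof}
For (a), take $x'\in\Sigma_-[v](y)$. Then $\partial_2S_c(x',y)=\nabla u(y)=\partial_2S_c(x,y)$, so $x'=x$ by Hypothesis~\ref{H2}. For (b), the $C^2$ function $u(y)-S_c(\cdot,y)$ touches the semiconcave function $v$ from below at $x$. The last assertion follows by taking $v=u+V+\alpha_V(c)$.
\end{proof}

\subsection{Density of discrete weak K.A.M. solutions}
The next proposition uses potentials with deep wells, as in the anti-integrable limit \cite{AA90}. The heights of the wells are adjusted by a fixed point argument.

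\begin{proposition}\label{prop:dense}
Let $K\subset\R^d$ be nonempty, closed and periodic. Let $v:K\to\R$ be continuous and periodic, and put $u=\min_{x\in K}\{v(x)+S_c(x,\cdot)\}$. There exist trigonometric polynomials $V_n$ and discrete weak K.A.M. solutions $u_n$ of $S+V_n$ at class $c$ such that $u_n\to u$ uniformly and
\[
\sup\big\{\dist(x,K)\mid x\in\Sigma_-[u_n+V_n](\R^d)\big\}\to0 .
\]
\end{proposition}

\begin{proof}
Replacing $K$ by finer and finer subsets and using a diagonal argument, we may assume that $K=\{a_1,\dots,a_m\}+\Z^d$, with the $a_i$ distinct modulo $\Z^d$. Define the trigonometric polynomials
\[
\chi_i(x)=\sum_{j=1}^d\sin^2\pi(x-a_i)_j,\qquad \chi=\prod_i\chi_i,\qquad \eta_i=\prod_{l\ne i}\frac{\chi_l}{\chi_l(a_i)}.
\]
Then $\chi\ge0$ vanishes exactly on $K$, and $\eta_i(a_l)=\delta_{il}$.

Let $L$ be a common Lipschitz constant for the image of $T^-$. Let $\mathcal K$ be the compact convex set of periodic $L$-Lipschitz functions vanishing at $0$. For $h\in\mathcal K$ put
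\[
V_{n,h}=n\chi+\sum_i\big(v(a_i)-h(a_i)\big)\eta_i .
\]
The map $h\mapsto T^-[h+V_{n,h}]-T^-[h+V_{n,h}](0)$ sends $\mathcal K$ continuously into itself. By Schauder's theorem it has a fixed point $h_n$. Put $V_n=V_{n,h_n}$, $v_n=h_n+V_n$ and $u_n=T^-[v_n]$. Since $u_n-h_n$ is constant, $u_n$ is a discrete weak K.A.M. solution of $S+V_n$.

We have $v_n=v$ on $K$, so $u_n\le u$. The functions $v_n-n\chi$ are bounded and Lipschitz, uniformly in $n$. Hence $x\in\Sigma_-[v_n](y)$ implies $n\chi(x)\le C$, and $\dist(x,K)\to0$ uniformly. Comparing such an $x$ with a nearest point of $K$ gives $u_n(y)\ge u(y)-C\dist(x,K)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor}}\label{sec:A}

A discrete weak K.A.M. solution equals $T^-[v]$ for the semiconcave function $v=u+V+\alpha_V(c)$. So (b) implies (a). The last assertion of the theorem follows from (b), periodicity and Lemma~\ref{lem:prop}. Two implications remain.

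\subsection{Convex cells make $\Sigma_+$ a Lipschitz map}
Let $u=T^-[v]$ with $v$ periodic and semiconcave. The first lemma does not use \eqref{L}.

\begin{lemma}\label{lem:gain}
There is $\delta>0$ such that every $x\in\Sigma_-[v](y)$ lies in the interior of $\cell_c(y)$ and satisfies
\begin{equation}\label{eq:gain}
u(y')-s_c(x,y')\le u(y)-S_c(x,y)-\delta\dist(y'-y,\Z^d)^2\qquad\text{for all }y'\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are periodic in $y'$, so we may assume $x\in\cell_c(y')$. Put $\xi=p_x(y)-p_x(y')$. By Lemma~\ref{lem:prop}(b), $\xi$ is the gradient of $v+S_c(\cdot,y')$ at $x$. Since $|y-x|\le R$ and $|y'-x|\le R$, there are constants $C,\mu>0$, independent of $x,y,y'$, such that $\mu|y'-y|\le|\xi|\le C$ and
\[
u(y')\le v(x+h)+S_c(x+h,y')\le v(x)+S_c(x,y')+\xi\cdot h+\tfrac C2|h|^2\qquad(|h|\le1).
\]
Take $h=-\xi/C$ and $\delta=\mu^2/2C$. As $v(x)=u(y)-S_c(x,y)$, we get
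\[
u(y')-S_c(x,y')\le u(y)-S_c(x,y)-\delta|y'-y|^2,
\]
which implies \eqref{eq:gain}. If $S_c(x,y+k)=S_c(x,y)$, we may take $y'=y+k$ in the last inequality and obtain $k=0$. So $S_c(x,y)<S_c(x,y+k)$ for all $k\neq0$, and this is an open condition on $x$.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(b)}, and of Corollary~\ref{cor}]
Suppose that $\partial_2S_c(x,y)\in\nabla^+u(y)$. By Lemma~\ref{lem:basic}(c), $q_y(x)$ is a convex combination of points of $q_y(\Sigma_-[v](y))$. Lemma~\ref{lem:gain} says that $\Sigma_-[v](y)$ is contained in the interior of $\cell_c(y)$, and also in
\[
\cell_c(y;y',a),\qquad a=u(y)-u(y')-\delta\dist(y'-y,\Z^d)^2,
\]
for every $y'$. By \eqref{L}, the point $x$ belongs to the same sets. In particular $x$ satisfies \eqref{eq:gain}.

If $S_c(x,y+k)=S_c(x,y)$, then $S_c(\cdot,y+k)-S_c(\cdot,y)$ has a local minimum at $x$, because $x$ is interior to $\cell_c(y)$. Hypothesis~\ref{H2} then gives $k=0$. Together with \eqref{eq:gain}, this shows that $\Sigma_+[u](x)=\{y\}$.

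By Lemma~\ref{lem:basic}(b), the above applies to every $x$ and every $y\in\Sigma_+[u](x)$. So $\Sigma_+[u]$ is single-valued, and it is continuous by Lemma~\ref{lem:basic}(a). We have also proved the first assertion of the corollary.

Let $y=\Sigma_+[u](x)$ and $y'=\Sigma_+[u](x')$, with $x'$ so close to $x$ that $|x'-x|$ and $|y'-y|$ are less than $1/2$. Combine \eqref{eq:gain} with $u(y)-S_c(x',y)\le u(y')-S_c(x',y')$. This gives
\[
\delta|y'-y|^2\le S(x',y)-S(x',y')-S(x,y)+S(x,y')\le C|x'-x|\,|y'-y|,
\]
with $C$ independent of $x$. Hence $\Sigma_+[u]$ is Lipschitz.

Finally, Proposition~\ref{prop:marginal} shows that $T^+[u]$ is differentiable, with gradient $-\partial_1S_c(x,\Sigma_+[u](x))$. This gradient is Lipschitz. The identity between the graphs is then a restatement of the first assertion of the corollary.
\end{proof}

\subsection{Continuous selections make the cells convex}

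\begin{proof}[Proof that {\rm(a)} implies {\rm(c)}]
Let $\cell=\cell_c(y;y',a)$ be nonempty, and put
\[
w=\max\{-s_c(\cdot,y),\,-a-s_c(\cdot,y')\},\qquad u=T^-[w].
\]
The function $w+S_c(\cdot,y)$ is non-negative and vanishes exactly on $\cell$. So $\cell=\Sigma_-[w](y)$. By Lemma~\ref{lem:basic}(c) and (d),
\[
\cell=\{x\mid y\in\Sigma_+[u](x)\},\qquad \partial_2S_c(\cell,y)\subset\nabla^+u(y).
\]
Since $\nabla^+u(y)$ is convex, it suffices to prove that this inclusion is an equality. Let $q\in\nabla^+u(y)$.

Proposition~\ref{prop:dense}, with $K=\R^d$, gives discrete weak K.A.M. solutions $u_n\to u$. By (a), $\Sigma_+[u_n]$ has a continuous selection $\sigma_n$. Let $C>0$ be a semiconcavity constant of $u$, and fix $0<\varepsilon<1/C$. The continuous maps
\[
x\mapsto\sigma_n(x)-\varepsilon\,\partial_2S_c(x,\sigma_n(x))
\]
are at uniformly bounded distance from the identity. By Brouwer's theorem they take the value $y-\varepsilon q$ at some points $x_n$, which form a bounded sequence.

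Passing to a subsequence, we find $x^*$ and $y^*\in\Sigma_+[u](x^*)$ such that $q^*=\partial_2S_c(x^*,y^*)$ satisfies $y^*-\varepsilon q^*=y-\varepsilon q$. Since $q^*\in\nabla^+u(y^*)$, semiconcavity gives
\[
|y^*-y|^2=\varepsilon(q^*-q)\cdot(y^*-y)\le\varepsilon C|y^*-y|^2 .
\]
Hence $y^*=y$ and $q^*=q$. Thus $x^*\in\cell$ and $q=\partial_2S_c(x^*,y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

If $S$ is of standard type, then $q_y(x)$ is an invertible affine function of $\phi(x)$. Each function $S_c(x,y)-S_c(x,y')$ is also affine in $\phi(x)$. So the image of a cell under $q_y$ is an intersection of half-spaces, and \eqref{L} holds.

In the rest of this section, $d\ge2$ and \eqref{L} holds for every $c$. We put
\[
G_{y,y'}(x)=S(x,y)-S(x,y'),\qquad E_{x,x'}(y)=S(x',y)-S(x,y).
\]
For $y\neq y'$, the gradient $\nabla G_{y,y'}(x)=p_x(y')-p_x(y)$ never vanishes. Note that
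\[
\cell_c(y)=\{x\mid G_{y,y+k}(x)+c\cdot k\le0\text{ for all }k\in\Z^d\}.
\]
The integer translates of this closed set cover $\R^d$, so it has nonempty interior.

\subsection{Every pair is minimizing at some class}

\begin{lemma}\label{lem:access}
For all $x_0,y\in\R^d$ there is $c$ such that $S_c(x_0,y)<S_c(x_0,y+k)$ for all $k\in\Z^d\setminus\{0\}$. Moreover, if $\lambda_j\ge0$ and $k_j\in\Z^d$ satisfy $\sum\lambda_jk_j=0$, then
\begin{equation}\label{eq:latconv}
\sum\lambda_jG_{y,y+k_j}\le0\quad\text{on }\R^d.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. There is $c$ with $x_0\in\cell_c(y)$.}
Let $c\neq0$ and $x\in\cell_c(y)$. Then $S(x,y)+c\cdot x\le S(x+k,y)+c\cdot(x+k)$ for all $k$. Choose $k$ such that $x+k$ is within distance $\sqrt d$ of $x_0-2\sqrt d\,c/|c|$. As $S$ is bounded below, we get $c\cdot(x-x_0)\le C-\sqrt d\,|c|$, where $C$ depends only on $x_0$ and $y$. So there is $r>0$ such that
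\begin{equation}\label{eq:inward}
c\cdot(x-x_0)<0\qquad\text{whenever }|c|=r\text{ and }x\in\cell_c(y).
\end{equation}

Let $B$ be the closed ball of radius $r$ about $0$, and $\Pi$ the nearest point projection onto $B$. Let $B'$ be a closed ball containing $q_y(\cell_c(y))$ for all $c\in B$. The multi-valued map
\[
(c,q)\mapsto\big\{\Pi\big(c+q_y^{-1}(q)-x_0\big)\big\}\times q_y(\cell_c(y))
\]
of $B\times B'$ into itself has a closed graph and nonempty convex values. By Kakutani's theorem, there are $c\in B$ and $x\in\cell_c(y)$ with $c=\Pi(c+x-x_0)$. If $x\ne x_0$, then $|c|=r$ and $x-x_0$ is a positive multiple of $c$, which contradicts \eqref{eq:inward}. So $x_0\in\cell_c(y)$.

Summing the inequalities $G_{y,y+k_j}(x_0)+c\cdot k_j\le0$ with weights $\lambda_j$ proves \eqref{eq:latconv} at the arbitrary point $x_0$.

\textbf{Step 2. The inequalities can be made strict.}
Let $J$ be the finite set of $k\ne0$ with $G_{y,y+k}(x_0)+c\cdot k=0$. Suppose that $\sum\lambda_jk_j=0$ for some $k_j\in J$ and $\lambda_j>0$. Then the function in \eqref{eq:latconv} attains its maximum $0$ at $x_0$, so
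\[
\sum\lambda_j\nabla G_{y,y+k_j}(x_0)=0 .
\]
The set $q_y(\cell_c(y))$ is convex with nonempty interior. So there is a nonempty open set of vectors $\xi$ which are initial velocities of curves starting at $x_0$ inside $\cell_c(y)$. For these, $\nabla G_{y,y+k_j}(x_0)\cdot\xi\le0$ for all $j$, and therefore equality holds for all $j$. This forces $\nabla G_{y,y+k_j}(x_0)=0$, which is impossible.

Hence $0\notin\conv J$, and some $\zeta$ satisfies $\zeta\cdot k<0$ for all $k\in J$. For small $\varepsilon>0$, the class $c+\varepsilon\zeta$ has the required property.
\end{proof}

\subsection{Convexity holds on the universal cover}

\begin{lemma}\label{lem:global}
The functions $G_{y,y'}\circ q_y^{-1}$ have convex sublevel sets. The functions $E_{x,x'}\circ p_x^{-1}$ have convex superlevel sets.
\end{lemma}

\begin{proof}
Given $x,x'$, write $E=E_{x,x'}$ and $\tau_y=(Dq_y(x))^{-1}(q_y(x')-q_y(x))$. Note that $G_{y,y'}(x')-G_{y,y'}(x)=E(y)-E(y')$. For $y\neq y'$, consider the property
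\begin{equation}\label{eq:P}
\begin{aligned}
E(y)\le E(y')&\ \Longrightarrow\ (p_x(y')-p_x(y))\cdot\tau_y\le0,\\
E(y)< E(y')&\ \Longrightarrow\ (p_x(y')-p_x(y))\cdot\tau_y<0.
\end{aligned}
\end{equation}
Suppose that a set $\cell$ coincides with $\{G_{y,y'}\le G_{y,y'}(x)\}$ on an open set containing $x$ and $x'$, and that $q_y(\cell)$ is convex. Then \eqref{eq:P} holds. Indeed, $q_y(\cell)$ lies in its tangent half-space at $q_y(x)$, and its interior lies in the open half-space.

\textbf{Step 1. Property \eqref{eq:P} holds locally.}
Fix $x$ and $\bar y$, and let $c$ be given by Lemma~\ref{lem:access} for this pair. For some $r>0$ we have $s_c=S_c$ on $B(x,r)\times B(\bar y,r)$. Let $y,y'\in B(\bar y,r)$ and $a=S_c(x,y)-S_c(x,y')$. Then $\cell_c(y;y',a)$ coincides with $\{G_{y,y'}\le G_{y,y'}(x)\}$ on $B(x,r)$. So \eqref{eq:P} holds for $x'\in B(x,r)$ and $y,y'\in B(\bar y,r)$.

\textbf{Step 2. Arbitrary $y\ne y'$.}
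Fix $x$ and put $\eta=p_x(y')-p_x(y)$. Let $y_i=p_x^{-1}(p_x(y)+\frac iN\eta)$ for $0\le i\le N$. By Step~1 and compactness, there are $N$ and $r$ such that \eqref{eq:P} holds for all $x'\in B(x,r)$ and all the pairs $(y_i,y_{i+1})$ and $(y_{i+1},y_i)$. For such $x'$,
\[
\eta\cdot\tau_{y_i}\ge0\ \Longrightarrow\ E(y_{i+1})\le E(y_i)\ \Longrightarrow\ \eta\cdot\tau_{y_{i+1}}\ge0 .
\]
By induction, $\eta\cdot\tau_y\ge0$ implies $E(y')\le E(y)$, that is, $G_{y,y'}(x')\ge G_{y,y'}(x)$.

It follows that every critical point of the restriction of $G_{y,y'}\circ q_y^{-1}$ to a line is a local minimum of this restriction. Suppose that the restriction to a segment exceeded its values at both ends. Its first maximum point would be critical, hence a local minimum, and so there would be earlier maximum points. This contradiction proves the first assertion. In turn, \eqref{eq:P} now holds for all $x,x'$ and all $y\ne y'$.

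\textbf{Step 3. The second assertion.}
Let $p_x(y)$ lie strictly between $p_x(y')$ and $p_x(y'')$. If $E(y)<\min\{E(y'),E(y'')\}$, then \eqref{eq:P} gives two vectors of opposite directions which both have a negative product with $\tau_y$. This is impossible.
\end{proof}

\subsection{The generating function is bilinear}
We shall use the following fact twice. A closed convex proper subset of $\R^d$ which contains a half-space is a parallel half-space.

\begin{lemma}\label{lem:affine}
For all $x,y$, the map $m\mapsto p_x(y+m)$ is affine on $\Z^d$, with invertible linear part.
\end{lemma}

\begin{proof}
Fix $k\neq0$, and put $g=G_{y,y+k}\circ q_y^{-1}$ and $h=G_{y,y-k}\circ q_y^{-1}$. These functions have convex sublevel sets and no critical points, and $g+h\le0$ by \eqref{eq:latconv}. By Hypothesis~\ref{H1},
\[
\frac1N\sum_{j=1}^NG_{y,y+k}(x+jk)=\frac{S(x+Nk,y)-S(x,y)}N\to+\infty .
\]
So $g$ is unbounded above, and so is $h$ for the same reason.

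Let $q\in\R^d$. On the half-space $\{q'\mid\nabla g(q)\cdot(q'-q)>0\}$ we have $g>g(q)$, hence $h<-g(q)$. Therefore, for every $b\ge-g(q)$, the set $\{h\le b\}$ is a half-space with outer normal $-\nabla g(q)$. As $g$ is unbounded above, all the sublevel sets of $h$ are half-spaces. They are nested, so they share the outer normal $-\nabla g(q)$. Thus $\nabla h(q)$ is a negative multiple of $\nabla g(q)$, for every $q$.

In other words, $p_x(y)$ lies strictly between $p_x(y-k)$ and $p_x(y+k)$, for all $x$, $y$ and $k\ne0$. Since $p_x$ is a homeomorphism, Lemma~\ref{lem:lattice} applies to $m\mapsto p_x(y+m)$.
\end{proof}

\begin{lemma}\label{lem:bilinear}
For every $x$, the function $E_{0,x}\circ p_0^{-1}$ is affine.
\end{lemma}

\begin{proof}
The gradient of $E_{0,x}(m)$ with respect to $x$ is $-p_x(m)$, which is affine in $m\in\Z^d$. Since $E_{0,0}=0$, it follows that $E_{0,x}(m)=E_{0,x}(0)+\sigma(x)\cdot m$ for some $\sigma(x)\in\R^d$. By Lemma~\ref{lem:affine}, the Jacobian matrix of $\sigma$ is invertible, so $\sigma$ is an open map. As $d\ge2$, the group $\sigma(x)\cdot\Z^d$ is dense in $\R$ for a dense set of $x$. By continuity, it suffices to treat such an $x$.

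Put $f=E_{0,x}\circ p_0^{-1}$. The set $\Lambda=p_0(\Z^d)$ is a translate of a lattice. On $\Lambda$, the function $f$ coincides with an affine function $\lambda$, and $\lambda(\Lambda)$ is dense in $\R$. For $b\in\R$, the closed convex set $\{f\ge b\}$ meets $\Lambda$ exactly in $\Lambda\cap\{\lambda\ge b\}$. So it contains a ray in every lattice direction along which $\lambda$ increases. These directions are dense in a half-space, which is therefore contained in the recession cone of $\{f\ge b\}$. Hence $\{f\ge b\}=\{\lambda\ge b'\}$ for some $b'$. The density of $\lambda(\Lambda)$ gives $b'=b$. Thus $f=\lambda$.
\end{proof}

\subsection{The normal form}
By Lemma~\ref{lem:bilinear},
\[
S(x,y)=A(x)+B(y)-\Phi(x)\cdot\Psi(y),\qquad\text{where }\Psi=p_0\text{ and }B=S(0,\cdot).
\]
Evaluating at $d+1$ points $y$ with affinely independent $\Psi(y)$ shows that $A$ and $\Phi$ are $C^2$. Since $q_y=\nabla B(y)-D\Psi(y)^{T}\Phi$, the map $\Phi$ is a diffeomorphism. Evaluating at $d+1$ suitable points $x$ then shows that $\Psi$ is $C^2$.

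By Hypothesis~\ref{H1}, the quantity
\begin{equation}\label{eq:cross}
(\Phi(x)-\Phi(x'))\cdot(\Psi(y)-\Psi(y'))
\end{equation}
does not change when all four points are translated by $k\in\Z^d$. Let $\Phi(x+k)-\Phi(x'+k)$ run through a basis. We obtain a matrix $B_k$ such that
\[
\Psi(y+k)-\Psi(y'+k)=B_k(\Psi(y)-\Psi(y'))\qquad\text{for all }y,y'.
\]
Taking $y,y'\in\Z^d$ and using Lemma~\ref{lem:affine}, we see that $B_k$ is the identity. So $\Psi(y+k)=\Psi(y)+Nk$ for an invertible matrix $N$. The invariance of \eqref{eq:cross} now gives $\Phi(x+k)=\Phi(x)+N'k$ for some matrix $N'$, which is invertible because $\Phi$ is proper.

The diffeomorphisms $\phi=N'^{-1}\Phi$ and $\psi=N^{-1}\Psi$ commute with integer translations. In the coordinates $\xi=\phi(x)$ and $\eta=\psi(y)$, we have
\[
S=\tilde A(\xi)+\tilde B(\eta)-\xi\cdot M\eta,\qquad M=N'^{T}N .
\]
Diagonal periodicity gives $\nabla\tilde A(\xi+k)=\nabla\tilde A(\xi)+Mk$. So $M$ is the mean of the periodic Hessian of $\tilde A$, and it is symmetric. Hence
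\[
S-\tfrac12M(\eta-\xi)\cdot(\eta-\xi)=A_1(\xi)+B_1(\eta),
\]
and the right side is diagonal-periodic. The increments $A_1(\xi+k)-A_1(\xi)=B_1(\eta)-B_1(\eta+k)$ are thus independent of $\xi$ and $\eta$, and additive in $k$. So for some vector $\ell$, the functions $A_1(\xi)+\ell\cdot\xi$ and $B_1(\eta)-\ell\cdot\eta$ are periodic. Superlinearity forces $M$ to be positive definite. Replacing $\psi$ by $\psi+M^{-1}\ell$ yields \eqref{eq:std}. This proves Theorem~\ref{thm:B}. \qed

\section{Proofs of Theorems~\ref{thm:C}--\ref{thm:D}}\label{sec:CD}

\subsection{Optimal permutations give singular orbits}
A \emph{lift} of the pair $(x,y)$ is a vector $k\in\Z^d$ with $s_c(x,y)=S_c(x,y+k)$. A \emph{strict configuration} at class $c$ is a finite set $Z$ of points, distinct modulo $\Z^d$, together with a permutation $\pi$ of $Z$, such that:
\begin{itemize}
\item $\pi$ is the only permutation minimizing $\sum_{z\in Z}s_c(z,\pi z)$;
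\item each pair $(z,\pi z)$ has a unique lift $k_z$.
\end{itemize}
The \emph{rotation vector} of a cycle of $\pi$ is the mean of $k_z$ along this cycle.

\begin{lemma}\label{lem:realize}
Let $(Z,\pi)$ be a strict configuration at class $c$. There exist a trigonometric polynomial $V$, a discrete weak K.A.M. solution $u$ of $S+V$ at class $c$, and $r>0$ such that
\[
\Sigma_+[u](B(z,r))\subset B(\pi z+k_z,r)\cap\Sing(u)\qquad\text{for all }z\in Z.
\]
\end{lemma}

\begin{proof}
The permutation $\pi$ stays optimal if the costs $s_c(z,z')$ with $z'\ne\pi z$ are all slightly lowered. Linear programming duality for the lowered costs gives numbers $b_z$ such that
\[
b_{z'}-s_c(z,z')<b_{\pi z}-s_c(z,\pi z)\qquad\text{whenever }z'\ne\pi z .
\]
Put $w=\max_{z'}\{b_{z'}-s_c(\cdot,z')\}$ and $\bar u=T^-[w]$. For small $r$, we have $w=b_{\pi z}-S_c(\cdot,\pi z+k_z)$ on $B(z,2r)$. By Lemma~\ref{lem:basic}(d) and (b), $\Sigma_+[\bar u]$ takes the single value $\pi z+k_z$ on this ball.

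Let $K$ be the complement of $\bigcup_zB(z,2r)+\Z^d$, which is nonempty for small $r$. By Lemma~\ref{lem:basic}(c), $\Sigma_-[w](y)\subset K$ for all $y\notin Z+\Z^d$. So $\bar u=\min_{x\in K}\{w(x)+S_c(x,\cdot)\}$ on a dense set, hence everywhere.

Let $u_n$ and $V_n$ be given by Proposition~\ref{prop:dense}. For large $n$, Lemma~\ref{lem:basic}(a) gives $\Sigma_+[u_n](B(z,r))\subset B(\pi z+k_z,r)$. For large $n$ also, $B(z,r)$ does not meet $\Sigma_-[u_n+V_n](\R^d)$. By Lemma~\ref{lem:prop}(a), the image of $B(z,r)$ then lies in $\Sing(u_n)$.
\end{proof}

Every orbit starting in $B(z,r)$ has the rotation vector of the cycle through $z$. So Theorem~\ref{thm:C} is a consequence of the following proposition.

\begin{proposition}
If $d\ge2$, then at some class there is a strict configuration with two cycles of different rotation vectors.
\end{proposition}

\begin{proof}
\textbf{Step 1. Two points.}
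There is a class $c_0$ at which the finite set $J$ of lifts of $(0,0)$ has at least two elements. Otherwise the lift would be a locally constant, hence constant, function of $c$, which is absurd. For $k\in J$ put $A_k=\partial_1S_{c_0}(0,k)$ and $B_k=\partial_2S_{c_0}(0,k)$. By Hypothesis~\ref{H2}, the $A_k$ are pairwise distinct, and so are the $B_k$.

Choose $\beta$ such that $A_k\cdot\beta$ has a unique minimizer $k^-$ in $J$, and $B_k\cdot\beta$ has a unique minimizer $k^+$ in $J$. Choose an extreme point $k^0\ne k^+$ of $\conv J$. Choose a small vector $\zeta$ such that $k^0$ is the unique maximizer of $\zeta\cdot k$ in $J$. Then take $\varepsilon>0$ small, and put $c=c_0+\varepsilon\zeta$ and $b=\varepsilon\beta$.

For $x,y\in\{0,b\}$, all the lifts of $(x,y)$ lie in $J$, and for $k\in J$,
\[
S_c(x,y+k)=s_{c_0}(0,0)+A_k\cdot x+B_k\cdot y-\varepsilon\zeta\cdot k+O(\varepsilon^2).
\]
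So the pairs $(0,0)$, $(0,b)$ and $(b,0)$ have the unique lifts $k^0$, $k^+$ and $k^-$. Moreover,
\[
s_c(0,0)+s_c(b,b)-s_c(0,b)-s_c(b,0)=\varepsilon\Delta+O(\varepsilon^2),
\]
where
\[
\Delta=\min_{k\in J}\{(A_k+B_k)\cdot\beta-\zeta\cdot k\}-(A_{k^-}+B_{k^+})\cdot\beta+\zeta\cdot(k^++k^--k^0).
\]

If $k^+=k^-$, then $(b,b)$ has the unique lift $k^+$, and $\Delta=\zeta\cdot(k^+-k^0)<0$. The identity of $\{0,b\}$ is then a strict configuration with rotation vectors $k^0\ne k^+$, and we are done.

If $k^+\ne k^-$, then $\Delta>0$, because this holds at $\zeta=0$. So
\begin{equation}\label{eq:swap}
s_c(0,b)+s_c(b,0)<s_c(0,0)+s_c(b,b).
\end{equation}
Also $k^++k^-\ne2k^0$, since $k^0$ is extreme. We fix $c$ and $b\notin\Z^d$ and continue with this case.

\textbf{Step 2. Splitting the point $0$.}
By Hypothesis~\ref{H2}, the vectors
\[
v_1=\partial_1S_c(0,k^0)-\partial_1S_c(0,b+k^+),\qquad v_2=\partial_2S_c(0,k^0)-\partial_2S_c(b,k^-)
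\]
are nonzero. Let $Z=\{b\}\cup tZ'$, where $Z'$ is a finite set to be chosen and $t>0$ is small. The pairs of $Z$ other than $(b,b)$ keep the unique lifts $k^0$ and $k^\pm$. By \eqref{eq:swap}, an optimal permutation does not fix $b$. A permutation with $tz\mapsto b\mapsto tz'$ has cost
\[
C_0+C_1t-t(v_1\cdot z+v_2\cdot z')+O(t^2),
\]
where $C_0$ and $C_1$ do not depend on the permutation.

Suppose first that $v_2$ is not a negative multiple of $v_1$. Choose $z$ with $v_1\cdot z>0$ and $v_2\cdot z>0$, and take $Z'=\{0,z\}$. The only optimal permutation fixes $0$ and exchanges $tz$ and $b$. Its rotation vectors are $k^0$ and $(k^++k^-)/2\neq k^0$.

Suppose now that $v_2$ is a negative multiple of $v_1$. Let $\mathcal B(z',z)=\sum_{i,j}\partial_{x_i}\partial_{y_j}S(0,k^0)z'_iz_j$, a nondegenerate bilinear form. Since $d\ge2$, there is $z'$ with $v_2\cdot z'>0$ such that $\mathcal B(z',\cdot)$ is not proportional to $v_1$. Then there is $z$ with $v_1\cdot z>0$ and $\mathcal B(z',z)<0$. Take $Z'=\{0,z,z'\}$. As $v_1\cdot z'<0$ and $v_2\cdot z<0$, an optimal permutation satisfies $tz\mapsto b\mapsto tz'$. It remains to match $\{0,tz'\}$ with $\{0,tz\}$, and
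\[
s_c(0,0)+s_c(tz',tz)-s_c(0,tz)-s_c(tz',0)=t^2\mathcal B(z',z)+o(t^2)<0 .
\]
So the only optimal permutation fixes $0$ and sends $tz'$ to $tz$. Its rotation vectors are $k^0$ and $(k^0+k^++k^-)/3\ne k^0$.
\end{proof}

\subsection{Standard maps at half-integer classes}
From now on $S=\frac12|y-x|^2$, so that $\Sigma_+[u]$ is a Lipschitz map for every discrete weak K.A.M. solution $u$. Dropping a constant, we write $S_c=\frac12|y-x-c|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
We use a Lyapunov function of the kind introduced by Goles and Olivos for symmetric networks \cite{GO80}. Write $\Sigma=\Sigma_+[u]$, and consider the continuous periodic function
\[
\mathcal E(x)=u(x)+u(\Sigma x)-S_c(x,\Sigma x).
\]
Let $y=\Sigma x$. We have $S_c(y,x+2c)=S_c(x,y)$ and $u(x+2c)=u(x)$. Therefore
\[
\mathcal E(y)\ge u(y)+u(x+2c)-S_c(y,x+2c)=\mathcal E(x),
\]
with equality only if $\Sigma^2x=x+2c$.

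Along an orbit, $\mathcal E(x_n)$ is monotone and bounded. So equality holds at every accumulation point of the orbit in $\T^d$. Hence $x_{n+2}-x_n\to2c$, and $x_n/n\to c$. It follows that the displacement $\Sigma x-x$ has mean $c$ for every $\Sigma$-invariant probability measure on $\T^d$. By Proposition~\ref{prop:mather}, $\partial\alpha_V(c)=\{c\}$.
\end{proof}

\subsection{Standard maps at the other classes}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
After permuting the coordinates, we may assume that $2c_1\notin\Z$.

\textbf{Step 1. A circle map.}
For small $\varepsilon>0$, let $\theta(t)=t+\varepsilon\sin2\pi t$, and let $\rho$ solve
\[
\rho+\pi\varepsilon^2\sin2\pi\rho=c_1 .
\]
Since $\sin2\pi c_1\ne0$, we have $\rho\ne c_1$. The map $H(t)=\theta(\theta^{-1}(t)+\rho)$ has rotation number $\rho$, and
\[
\int_0^1(t-H^{-1}(t))\,dt=\int_0^1(\theta(s)-\theta(s-\rho))\,\theta'(s)\,ds=\rho+\pi\varepsilon^2\sin2\pi\rho=c_1 .
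\]
So $H^{-1}(t)=t-c_1-g'(t)$ for a smooth periodic function $g$ with $g(0)=0$. As $\varepsilon\to0$, $g$ tends to $0$ in $C^2$.

\textbf{Step 2. The function $u$.}
Choose $\tau\in\{1,\frac12\}$ such that $c_2=j\tau+\gamma$ with $j\in\Z$ and $|\gamma|<\tau/2$. Choose $\kappa\in(0,1)$ with $|\gamma|<\kappa\tau/2$. Then the interval
\[
I=\{(1-\kappa)t-\gamma\mid |t|\le\tau/2\}
\]
lies in an open interval $I'$ whose closure is contained in $(-\tau/2,\tau/2)$. Let $\chi$ be a smooth $\tau$-periodic function, equal to $0$ on $I'$ and to $1$ near $\tau/2$. Let $\langle t\rangle$ be the representative of $t$ modulo $\tau$ in $(-\tau/2,\tau/2]$. Put
\[
u(y)=\tfrac\kappa2\langle y_2\rangle^2+\chi(y_2)g(y_1),\qquad \tilde u(y)=\tfrac\kappa2y_2^2+\chi(y_2)g(y_1).
\]
Then $u\le\tilde u$, with equality on $P=\{|y_2|\le\tau/2\}$. Also $\Sing(u)=\{y\mid\langle y_2\rangle=\tau/2\}$.

\textbf{Step 3. The potential.}
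For small $\varepsilon$, the Hessian of $\tilde u$ has norm at most $(1+\kappa)/2<1$. So $\Theta(y)=y-c-\nabla\tilde u(y)$ is a smooth diffeomorphism. The function
\[
\tilde v(x)=\max_y\{\tilde u(y)-S_c(x,y)\}
\]
is smooth, since the maximum is attained at $y=\Theta^{-1}(x)$. We have $\tilde v\ge T^+[u]$.

For small $\varepsilon$, the second coordinate of $\Theta(P)$ stays in a compact subset of $I'-j\tau$. Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on this subset, and compactly supported in $I'-j\tau$. Fix $C>\max(T^+[u]-u)$, and put
\[
V=\omega(x_2)(\tilde v-u)+(1-\omega(x_2))C\qquad\text{for }|x_2+j\tau|\le\tau/2 .
\]
Extend $V$ by $\tau$-periodicity in $x_2$. Then $V$ is smooth and periodic. We have $u+V\ge T^+[u]$, with strict inequality outside $\mathcal N=\{x\mid\langle x_2\rangle\in I'\}$. In particular $T^-[u+V]\ge u$.

For $y\in P$ and $x=\Theta(y)$, we have
\[
u(x)+V(x)+S_c(x,y)=\tilde v(x)+S_c(x,y)=u(y).
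\]
By $\tau$-periodicity in the second coordinate, $T^-[u+V]=u$ everywhere. So $u$ is a discrete weak K.A.M. solution of $S+V$, and $\Sigma_-[u+V](\R^d)\subset\mathcal N$.

\textbf{Step 4. The rotation vectors.}
By Corollary~\ref{cor}, $y=\Sigma_+[u](x)$ if and only if $y-x-c\in\nabla^+u(y)$. At a point $y\in\Sing(u)$,
\[
\nabla^+u(y)=\{g'(y_1)\}\times[-\kappa\tau/2,\kappa\tau/2]\times\{0\}^{d-2}.
\]
Since $|\gamma|<\kappa\tau/2$, it follows that for $x\in\Sing(u)$,
\[
\Sigma_+[u](x)=(H(x_1),\,x_2+j\tau,\,x_3+c_3,\dots,x_d+c_d).
\]
So all the orbits in $\Sing(u)$ have rotation vector $(\rho,j\tau,c_3,\dots,c_d)$.

Let $\mu$ be a minimizing measure. By Proposition~\ref{prop:mather}, $\mu$-almost every $(x,y)$ satisfies $y=\Sigma_+[u](x)$ and $x\in\mathcal N$. The two marginals of $\mu$ are equal, so also $y\in\mathcal N$ almost everywhere. Then $y-x-c=(0,\kappa\langle y_2\rangle,0,\dots,0)$. Hence $y_i-x_i=c_i$ for $i\ne2$. Moreover $\langle x_2\rangle=(1-\kappa)\langle y_2\rangle-\gamma$, which gives
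\[
y_2-x_2=j\tau+\langle y_2\rangle-\langle x_2\rangle .
\]
Integrating, we find $\int(y-x)\,d\mu=(c_1,j\tau,c_3,\dots,c_d)$. So $\alpha_V$ is differentiable at $c$ with this gradient, which differs from the singular rotation vector because $\rho\neq c_1$.
\end{proof}

\appendix

\section{Marginal functions and minimizing measures}\label{app:facts}

\begin{proposition}[{\cite[Section 3.4]{CS04}}]\label{prop:marginal}
Let $K$ be compact and $\Omega\subset\R^d$ open. Let $f:K\times\Omega\to\R$ be continuous, together with its first two derivatives in $y\in\Omega$. Then $u(y)=\min_{x\in K}f(x,y)$ is locally semiconcave, and $\nabla^+u(y)$ is the convex hull of the vectors $\partial_yf(x,y)$, where $x$ runs over the minimizers. The function $u$ is differentiable at $y$ exactly when this set is a single point.
\end{proposition}

Consider the probability measures on $(\R^d\times\R^d)/\Z^d$, for the diagonal action, whose two marginals on $\T^d$ are equal. Such a measure is \emph{minimizing} if it minimizes $\int(S_c(x,y)+V(x))\,d\mu$.

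\begin{proposition}[\cite{Mat91,GT11}]\label{prop:mather}
The minimum equals $-\alpha_V(c)$. The function $\alpha_V$ is convex, and $\partial\alpha_V(c)$ is the set of vectors $\int(y-x)\,d\mu$, where $\mu$ is minimizing. If $u$ is a discrete weak K.A.M. solution of $S+V$ at class $c$ and $\mu$ is minimizing, then $x\in\Sigma_-[u+V](y)$, and hence $y\in\Sigma_+[u](x)$, for $\mu$-almost every $(x,y)$.
\end{proposition}

\section{Maps of the lattice which preserve betweenness}\label{app:lattice}

The following is a lattice form of the fundamental theorem of affine geometry.

\begin{lemma}\label{lem:lattice}
Let $d\ge2$, and let $Q:\Z^d\to\R^d$ be injective, with $|Q(m)|\to\infty$ as $|m|\to\infty$. Suppose that $Q(m)$ lies on the segment $[Q(m-k),Q(m+k)]$ for all $m,k$. Then $Q$ is affine, with invertible linear part.
\end{lemma}

\begin{proof}
For $k\ne0$, the points $Q(m+jk)$, $j\in\Z$, lie on a line in monotone order. As $j\to+\infty$, they tend to infinity in some unit direction $e(m,k)$. The point $Q(m+jk)$ lies on the segment from the fixed point $Q(2m-m')$ to $Q(m'+2jk)$. Letting $j\to+\infty$ gives $e(m,k)=e(m',k)$. So $Q(m+k)-Q(m)$ is a positive multiple of a vector $e(k)$ which does not depend on $m$.

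Let $k,l$ be linearly independent, and suppose that $e(k)$ and $e(l)$ are parallel. Then $Q$ maps the group $\Z k+\Z l$ injectively into a line. The order induced on this group is invariant under translation, and its bounded intervals are finite. So the group is generated by its least positive element, which is absurd.

Thus $e(k)$ and $e(l)$ are independent, and the points $Q(m)$, $Q(m+k)$, $Q(m+k+l)$, $Q(m+l)$ form a parallelogram. So $Q(m+k)-Q(m)$ is unchanged when $m$ is translated by any $l$ not parallel to $k$. These vectors $l$ generate $\Z^d$, and hence $Q$ is affine. If its linear part had a kernel, then $Q$ would be bounded on the infinitely many lattice points within distance $\sqrt d$ of this kernel. So the linear part is invertible.
\end{proof}

\end{document}
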